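\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cS}{\mathcal S}

\title{Which Voting Rules Admit Alliances?\\ Local Scores and the Uniqueness of Maximin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pierczy\'nski and Szufa showed that Plurality and Maximin can be extended to elections with alliances so that no candidate is a spoiler for his or her allies. We ask for which rules their theorem holds. We prove it for every rule that maximizes a \emph{local score}. This infinite family contains Young's rule, Condorcet--Plurality, and a sequence of rules leading from Maximin to Plurality. We then settle the question for rules determined by head-to-head margins. For any number of candidates, and apart from ties, Maximin is the only such rule with an extension that satisfies the four basic axioms. In particular, Ranked Pairs and Kemeny's rule have none. Neither does the Schulze method, contrary to an earlier claim.
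\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that an association elects its chair by the Schulze method and would like to let the candidates form parties. Five people run: Xena, Yuri, Wanda, and two members of one party, Uma and Ulf. Three head-to-head contests are tied, and the others are won by the following margins:
\begin{center}
\begin{tabular}{lr@{\qquad}lr}
Yuri over Wanda & 10 & Uma over Ulf & 8\\
Wanda over Uma & 10 & Ulf over Yuri & 6\\
Wanda over Ulf & 10 & Yuri over Xena & 4\\
Xena over Uma & 10 &&
\end{tabular}
\end{center}
Xena is elected, thanks to the chain of victories that leads from her through Uma and Ulf to Yuri. Had Ulf beaten Uma by 8, Yuri would have been elected. Yet the party had no chance in either case. The ballots may be such that even a joint candidate, ranked by each voter as high as the better of Uma and Ulf, would lose. The election is thus decided by the internal rivalry of a party that cannot win.

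Pierczy\'nski and Szufa~\cite{PS} proposed four \emph{basic} axioms for elections with parties, or \emph{alliances}, and showed how to extend Plurality and Maximin to satisfy them. We will see that the behavior just described is incompatible with these axioms. The association must therefore change its rule, and it would like to know what its options are.

\subsection{Our Contribution}

Theorems~1 and~2 of~\cite{PS} give Plurality and Maximin two basic extensions each. One is consistent with \emph{independent winners}, and the other with \emph{solitary winners}. Both are monotone and inherit majority and Condorcet consistency. In Section~\ref{sec:local} we obtain all these conclusions for every rule that maximizes a local score (Theorem~\ref{thm:local}). Such a score looks only at the coalitions that support a candidate in his or her head-to-head contests.

In Section~\ref{sec:margins} we prove a converse for margin-based rules, a class that includes most of the well-known Condorcet-consistent rules. If such a rule has any basic extension, then it is Maximin outside a negligible set of profiles (Theorem~\ref{thm:maximin}). The result holds for any number of candidates and makes no assumption about tie-breaking. It also corrects~\cite[Appendix~A]{PS}, where two extensions of the Schulze method are stated to be basic. Table~\ref{tab:overview} gives an overview.

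We do not characterize the extendable rules among \emph{all} voting rules. In Section~\ref{sec:summary} we show that the natural conjecture, that they are exactly the local ones, is false.

\begin{table}[t]
\centering
\begin{tabular}{lcl}
\toprule
Rule & Basic extension & Reference\\
\midrule
Plurality, Maximin & yes & \cite{PS}\\
Young, Condorcet--Plurality, every local rule & yes & Theorem~\ref{thm:local}\\
\midrule
STV, Copeland, other positional rules & no & \cite{PS}\\
Schulze, Ranked Pairs, Kemeny & no & Corollary~\ref{cor:loser}\\
Every margin-based rule except Maximin & no & Theorem~\ref{thm:maximin}\\
\bottomrule
\end{tabular}
\caption{Which rules have a basic extension (up to tie-breaking).}\label{tab:overview}
\end{table}

\subsection{Related Work}

The model, the axioms, and the idea of scoring a candidate against opponents only are due to Pierczy\'nski and Szufa~\cite{PS}. Their Proposition~1 excludes non-monotone rules, Copeland, and positional rules other than Plurality. For the last two it uses the fact that cloning a loser cannot change the winner. This argument cannot exclude rules that are independent of clones in the sense of Tideman~\cite{Tid}, such as the Schulze method~\cite{Sch}. Lemma~\ref{lem:merge} below strengthens it. Other recent work strengthens independence of clones itself~\cite{Ber,Del}, or studies parties that must nominate a single candidate~\cite{SC}.

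For three candidates, Maximin has been characterized through participation-type axioms by Holliday and Pacuit~\cite{HP} and by Brandt, Dong, and Peters~\cite{BDP}. There it agrees with Schulze, Ranked Pairs, and Kemeny, whereas our main task is to tell these rules apart. One step of our proof shows that the winner is \emph{defensible} in the sense of Holliday~\cite{Hol}. P\'erez~\cite{Per}, adapting an argument of Moulin~\cite{Mou}, derived this property from Condorcet consistency and positive involvement. We assume neither. The normative content of being margin-based is studied in~\cite{DHP}.

\section{Preliminaries}

A \emph{profile} $P$ consists of strict rankings $\succ_i$ of a finite set $C$ of candidates by the voters $V=\{1,\dots,n\}$. The number of voters is arbitrary, and candidates come from an infinite pool. An \emph{election} is a profile together with a partition of $C$ into at least two \emph{alliances}. We write $A(c)$ for the alliance of $c$. Its other members are the \emph{allies} of $c$, and the remaining candidates are the \emph{opponents} of $c$. Let $N(a,b)=\{i\in V: a\succ_i b\}$.

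An \emph{alliance-aware rule} $f$ picks one winner in each election, and a \emph{standard rule} $g$ picks one in each profile. An alliance \emph{wins} if it contains the winner. We say that $f$ \emph{extends} $g$ if the two agree whenever all alliances are singletons.

\subsection{Axioms}

To \emph{raise} a candidate is to move him or her up in a ranking while keeping the order of the others. A rule is \emph{monotone} if the winner still wins after being raised. It is \emph{neutral} if it does not depend on the candidates' names. It is \emph{majority-consistent} if it elects any candidate ranked first by more than $n/2$ voters. It is \emph{Condorcet-consistent} if it elects any $c$ with $|N(c,d)|>n/2$ for all $d\ne c$.

Two allies are \emph{similar} if no voter ranks one of their opponents between them. Following~\cite{PS}, a rule is \emph{basic} if it satisfies the four axioms below.
\begin{description}
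\item[Ally-no-harm.] A winning alliance still wins after a new candidate joins it.
\item[Resistance to alliance-splitting.] Splitting a losing alliance in two does not change the winner.
\item[Alliance monotonicity.] A winning alliance still wins after one of its members is raised.
\item[Independence of similar allies.] Remove from an alliance a member who has a similar ally. If the alliance was winning, it still wins. Otherwise the winner does not change.
\end{description}
A candidate $c$ is an \emph{independent winner} if $c$ wins once $A(c)$ is split into $\{c\}$ and $A(c)\setminus\{c\}$. A candidate is a \emph{solitary winner} if he or she wins once his or her allies are removed. A rule is \emph{IW-consistent} if it elects an independent winner whenever there is one. It is \emph{SW-consistent} if it elects a solitary winner in every two-alliance election that has one.

\subsection{Merging Candidates}

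Let $A$ be a nonempty proper subset of $C$. The profile $P/A$ replaces $A$ in each ranking by one candidate, placed at the position of the highest member of $A$. Given $g$, we call $A$ \emph{hopeless} in $P$ if this merged candidate loses in $P/A$. Let $E(P,A)$ be the election in which $A$ is an alliance and everybody else runs alone. Recall that $A$ is a set of \emph{clones} if it is an interval of every ranking.

\begin{lemma}\label{lem:merge}
Let $f$ be a basic extension of $g$. Then $g$ is monotone and neutral. Moreover, if $A$ is hopeless in $P$, then:
\begin{enumerate}
\item[(a)] $g(P)=f(E(P,A))\notin A$;
\item[(b)] swapping adjacent members of $A$ in a ranking changes neither $P/A$ nor the winner under $g$;
\item[(c)] if $A$ is a set of clones, then $g(P)=g(P/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is alliance monotonicity for singletons. For neutrality, give $c$ a new ally $c'$, placed directly below $c$ in every ranking. Removing $c'$ returns $P$, and removing $c$ returns $P$ with $c$ renamed. By independence of similar allies, this renaming does not affect the outcome. Every renaming is a composition of such steps.

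(a) Suppose that $A$ wins $E(P,A)$. In each ranking, raise the members of $A$ until they directly follow the highest one. They are now similar, so remove all but one. The alliance wins throughout, and we arrive at $P/A$, a contradiction. Hence $A$ loses, and splitting it into singletons gives $f(E(P,A))=g(P)$.

(b) Let $a$ be directly above $b$ in some ranking, with $a,b\in A$. Add to the alliance $A$ a candidate $a'$, placed directly below $b$ in this ranking and directly below $a$ in all others. Then $a$ and $a'$ are similar. Removing $a'$ gives $E(P,A)$, so the alliance loses the enlarged election too, and its winner is $g(P)$. This candidate still wins after we remove $a$ and split the alliance into singletons. What remains is the swapped profile, with $a$ renamed.

(c) Remove all members but one from the losing alliance $A$ in $E(P,A)$.
\end{proof}

Neutrality rules out the lexicographic tie-breaking adopted in~\cite{PS}. In our constructions we let voter~1 break ties instead, as Zavist and Tideman~\cite{ZT} do for Ranked Pairs.

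\section{Local Rules}\label{sec:local}

For a candidate $c$ and a nonempty set $D$ of other candidates, let
\[
\cS(c,D)=\{S\subseteq V:\ S\supseteq N(c,d)\text{ for some }d\in D\}.
\]
This family grows when $D$ grows and shrinks when $c$ is raised. A larger family therefore indicates a weaker candidate.

\begin{definition}[Local score]
A \emph{local score} $s$ assigns, for each $V$, a real number to every nonempty upward-closed family of subsets of $V$, so that $\cS\subseteq\cS'$ implies $s(\cS)\ge s(\cS')$. The \emph{standard score} of $c$ is $s(\cS(c,C\setminus\{c\}))$, and the \emph{alliance-aware score} of $c$ is $s(\cS(c,C\setminus A(c)))$.
\end{definition}

Given scores for $c$ and $d$, we say that $c$ \emph{outranks} $d$ if the score of $c$ is higher, or if the scores are equal and $c\succ_1 d$. The \emph{local rule} $g_s$ elects the candidate who outranks all others by standard scores.

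\begin{example}\label{ex:local}
The following scores are local.
\begin{itemize}
\item The plurality score $|\bigcap_{S\in\cS}S|$ and the maximin score $\min_{S\in\cS}|S|$.
\item For each $k\ge1$, the score $\min_{S_1,\dots,S_k\in\cS}|S_1\cap\dots\cap S_k|$. It counts the voters who prefer $c$ to every member of the most dangerous group of at most $k$ rivals. It gives Maximin for $k=1$ and Plurality for $k\ge|C|-1$.
\item Young's score~\cite{You}, the size of a largest group of voters for which $c$ is a Condorcet winner. This is the largest $|T|$ such that $|S\cap T|>|T|/2$ for all $S\in\cS$, or $0$ if there is no such $T\subseteq V$.
\item Any nondecreasing function of local scores. For instance, add $n+1$ to the plurality score when the maximin score exceeds $n/2$. This gives Condorcet--Plurality, which elects the Condorcet winner if there is one and the Plurality winner otherwise.
\end{itemize}
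\end{example}

Call $c$ \emph{self-sufficient} if $c$, with his or her alliance-aware score, outranks every opponent $d$ even when $d$ is given the score $s(\cS(d,\{c\}))$. The latter is at least the alliance-aware score of $d$.

\begin{definition}[IW-$s$ and SW-$s$]
In the first round, both rules select the alliance that has a member outranking all of his or her opponents by alliance-aware scores. In the second round, they elect the \emph{eligible} member of this alliance who outranks the other eligible members by standard scores. Under IW-$s$ every member is eligible. Under SW-$s$ the self-sufficient members are eligible if there are any, and otherwise every member is.
\end{definition}

The alliance of a self-sufficient candidate always wins the first round. For Plurality and Maximin, IW-$s$ is the rule of~\cite{PS} with our tie-breaking, while SW-$s$ differs from theirs in the second round. Both rules need $O(|C|^2)$ evaluations of $s$.

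\begin{theorem}\label{thm:local}
Let $s$ be any local score. Then IW-$s$ and SW-$s$ extend $g_s$ and are
(1)~basic,
(2)~IW-consistent and SW-consistent, respectively,
(3)~monotone,
(4)~majority-consistent if $g_s$ is, and
(5)~Condorcet-consistent if $g_s$ is.
\end{theorem}

\begin{proof}
When all alliances are singletons the two scores coincide, so both rules extend $g_s$.

(1) Add a member to the winning alliance, or raise one of its members. The alliance-aware scores of its old members do not fall, and those of their opponents do not rise. No member drops below an opponent in $\succ_1$. This gives ally-no-harm and alliance monotonicity.

Splitting a losing alliance can only lower the alliance-aware scores of its members, and leaves the other scores intact. The second round does not depend on how the opponents are partitioned. This gives resistance to alliance-splitting.

Now let $c$ and $c'$ be similar allies. Then $N(c,d)=N(c',d)$ for every opponent $d$. So $c$ and $c'$ have the same alliance-aware score and compare in the same way with each opponent in $\succ_1$. Removing $c$ changes no remaining alliance-aware score, and hence the same alliance wins the first round. If this alliance is not $A(c)$, the standard scores and the self-sufficiency of its members are unchanged as well. This gives independence of similar allies.

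(2) Let $c$ be an independent winner under IW-$s$. In the split election $c$ has his or her standard score and outranks everybody. There, each original opponent of $c$ has the same alliance-aware score as before the split. So $A(c)$ wins the first round of the original election. The former allies of $c$ have at least their standard scores in the split election, so $c$ wins the second round. For SW-$s$, note that in a two-alliance election the solitary winners are exactly the self-sufficient candidates.

(3) After the winner $c$ is raised, $A(c)$ still wins. The self-sufficiency of the allies of $c$ is unaffected, and that of $c$ can only be gained. Thus $c$ stays eligible and nobody else becomes eligible. The standard score of $c$ does not fall, and no other standard score rises.

(4) and (5) Let $c$ be the majority or Condorcet winner, and let $d\ne c$. In every ranking, raise $d$ as far as possible without passing $c$. No set $N(c,\cdot)$ changes, so $g_s$ elects $c$ with the same standard score as before. The standard score of $d$ is now $s(\cS(d,\{c\}))$, which is at least its original value. As $d$ was arbitrary, in the original election $c$ is self-sufficient and outranks everybody by standard scores. Both rules elect $c$.
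\end{proof}

The restriction to two alliances in SW consistency cannot be dropped for Plurality or Maximin~\cite[Appendix~B]{PS}. A single election shows this for a much wider class, which includes all the rules named in Example~\ref{ex:local}.

\begin{proposition}
Suppose that, with nine voters, $g$ never elects a candidate whose maximin score is below the plurality score of another candidate. Then every basic extension of $g$ fails to elect a solitary winner in some three-alliance election that has one.
\end{proposition}

\begin{proof}
Indices are taken modulo~3. Let a group $G_j$ of three voters rank $q_j\succ q_{j+1}\succ q_{j+2}$. Let $W_j$ consist of $G_j$ and two voters of $G_{j-1}$. Insert a candidate $a_j$ so that the voters of $W_j$ rank $a_j$ between $q_j$ and $q_{j+1}$, and the other four rank $a_j$ above all of $q_0,q_1,q_2$. The election $E_j$ has the alliances $A=\{a_0,a_1,a_2\}$, $B_j=\{q_{j-1},q_j\}$, and $\{q_{j+1}\}$.

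Among $q_j,a_j,q_{j+1}$, five voters rank $q_j$ first, so $g$ elects $q_j$. By ally-no-harm, $a_j$ is not a solitary winner of $E_j$. Next, keep only $a_{j+1}$ from $A$. This candidate has plurality score~4, and only two voters prefer a member of $B_j$ to $a_{j+1}$. So $B_j$ is hopeless. Each $q_i$ has maximin score at most~3, so $a_{j+1}$ is a solitary winner of $E_j$ by Lemma~\ref{lem:merge}(a).

By ally-no-harm, $A$ wins each $E_j$. Splitting $B_j$ shows that all three elections have the same winner. If this is $a_j$, then the winner of $E_j$ is not a solitary winner.
\end{proof}

\section{Margin-Based Rules}\label{sec:margins}

The \emph{margin matrix} of a profile is $M(a,b)=|N(a,b)|-|N(b,a)|$. Fix an integer $k\ge1$. An antisymmetric rational matrix is \emph{generic} if its entries above the diagonal satisfy no nontrivial homogeneous linear relation with integer coefficients in $[-k,k]$. For each number of candidates this excludes finitely many hyperplanes. In particular, generic margins are nonzero and have distinct absolute values, so they determine a unique Maximin winner.

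\begin{definition}[Margin-based rule]
A standard rule is \emph{margin-based} if, for some $k$, it elects the same candidate in any two profiles whose margin matrices are generic and are positive multiples of each other.
\end{definition}

Nothing is required of the rule on the remaining profiles. Maximin, Schulze, Ranked Pairs, Kemeny, Borda, Black, Nanson, and Baldwin are margin-based with $k=2$, however their ties are broken.

\begin{theorem}\label{thm:maximin}
If a margin-based rule has a basic extension, then it elects the Maximin winner in every profile with generic margins.
\end{theorem}

Together with Theorem~\ref{thm:local}, this determines the margin-based rules that have a basic extension, up to their behavior on non-generic profiles. The key step (Lemma~\ref{lem:duel}) is that the margins among other candidates cannot move the victory from $x$ to $y$. We prove it by adding auxiliary candidates who leave the winner unchanged but make the other candidates hopeless even as a group.

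\subsection{From Profiles to Matrices}

For a matrix $M$, let $M/A$ replace $A$ by one candidate whose margin against each $c\notin A$ is $\max_{a\in A}M(a,c)$. The entries of $M/A$ are among those of $M$, so merging preserves genericity.

Every antisymmetric matrix of even integers is the margin matrix of a profile with an even number of voters. This is McGarvey's construction~\cite{McG}: the two rankings $a\,b\,c_1\cdots c_r$ and $c_r\cdots c_1\,a\,b$ add~2 to the margin of $a$ over $b$ and cancel elsewhere. To \emph{pad} a profile \emph{along $A$} is to add the same large number of copies of every ranking in which $A$ is an interval. Padding changes no margin. It supplies unused rankings in which we can swap adjacent candidates, and each swap changes one margin by~2.

\begin{lemma}\label{lem:real}
Let $M$ and $M'$ be antisymmetric matrices of even integers that differ only inside $A$, where $2\le|A|<|C|$. They are the margin matrices of profiles $P$ and $P'$ that differ only by swaps of adjacent members of $A$, and such that $P/A$ has margins $M/A$.
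\end{lemma}

\begin{proof}
Take a profile with margins $M/A$, replace the merged candidate by the set $A$ of clones, and pad along $A$. For $a\in A$ and $c\notin A$, lower the margin of $a$ over $c$ to $M(a,c)$ by swapping $a$ and $c$ in unused rankings. In these rankings $a$ is the last member of $A$, so the merged profile does not change. Further swaps inside $A$ produce either $M$ or $M'$.
\end{proof}

\begin{example}
Let $M$ and $M'$ be the two matrices from Section~\ref{sec:intro}, and let $A=\{\text{Uma},\text{Ulf}\}$. The Schulze method compares two candidates by their strongest paths to each other, where a path is as strong as its smallest margin. In $M$, Xena reaches everybody with strength at least~6 and is reached with strength at most~4, so she wins. In $M'$ and in $M/A$, Yuri beats Xena, who has no path of positive strength to him. He reaches the others with strength~10 and is reached with strength at most~6, so he wins. By Lemmas~\ref{lem:real} and~\ref{lem:merge}(b), the Schulze method has no basic extension.
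\end{example}

For the rest of this section, let $g$ be a margin-based rule with a basic extension. After scaling, $g$ assigns a winner to every generic rational matrix. We call $A$ \emph{hopeless in $M$} if the merged candidate loses in $M/A$. All matrices below are generic. Indeed, each new entry is chosen from an open interval, where only finitely many values need to be avoided.

\begin{lemma}\label{lem:tools}
The following hold.
\begin{enumerate}
\item[(a)] The winner $x$ still wins after entries $M(x,c)$ are increased.
\item[(b)] If $A$ is hopeless, then the winner is outside $A$ and does not depend on the margins inside $A$.
\item[(c)] Let $v$ be a loser. Add a set $S$ of new candidates such that $M(s,c)<M(v,c)$ for all $s\in S$ and all old candidates $c\ne v$. Then $S\cup\{v\}$ is hopeless.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale all entries to even integers. For (a), take a profile with margins $M$, pad it along $\{x\}$, and raise $x$. Part (b) follows from Lemmas~\ref{lem:merge} and~\ref{lem:real}. In (c), merging $S\cup\{v\}$ returns the old matrix, in which $v$ loses.
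\end{proof}

We record three consequences. First, by (b), the winner may \emph{absorb} other candidates: if $A$ contains the winner, then the merged candidate wins in $M/A$. Second, suppose that new candidates are added \emph{at the bottom}, meaning that their margins against the old candidates are smaller than all old entries. Then the winner does not change, by (c) applied to every loser. Third, $g$ elects Condorcet winners. For two candidates this follows from (a) and neutrality, and in general the set of all other candidates is hopeless.

\subsection{Forcing a Candidate to Lose}

Let $d(a)=\max(0,\max_c M(c,a))$ be the worst defeat of $a$, and let $v(a)=\max(0,\max_c M(a,c))$ be the largest victory of $a$. Maximin minimizes $d$.

\begin{lemma}\label{lem:cycle}
Let $M$ have at least three candidates.
\begin{enumerate}
\item[(a)] If $M(t,x)>\max(v(x),d(t))$, then $x$ loses.
\item[(b)] If $d(y)<M(t,c)<M(y,t)$ for all $c\notin\{y,t\}$, then $y$ wins.
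\end{enumerate}
\end{lemma}

\begin{proof}
Consider the three-candidate matrix $K$ with
\[
K(t,x)=\gamma,\qquad K(x,u)=\alpha,\qquad K(u,t)=\beta,\qquad \gamma>\alpha>\beta>0.
\]
We claim that $t$ wins in $K$. Take a generic three-candidate cycle whose margins have ratios sufficiently close to~1. By neutrality we may name its candidates so that $t$ wins and the cycle has the same direction as in $K$. Scale it so that $x$ beats $u$ by $\alpha$. The other two margins then lie in $(\beta,\gamma)$, and Lemma~\ref{lem:tools}(a) proves the claim.

(a) Choose $\beta<\alpha<\gamma$ strictly between $\max(v(x),d(t))$ and $M(t,x)$, and scale all numbers to even integers. Take a profile with margins $K$ and replace $u$ by the set of clones $U=C\setminus\{x,t\}$. Pad along $U$, and adjust the margins inside $U$ to those of $M$. By Lemma~\ref{lem:merge}(c), $t$ wins. Raise $t$ until all of its margins are as in $M$. Then $t$ still wins, so $x$ loses. Now lower $x$ past members of $U$ until its margins are as in $M$. By monotonicity $x$ still loses, and the margin matrix is $M$.

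(b) By (a), $t$ loses. Merge $A=C\setminus\{y,t\}$. Then $t$ beats $A$ by a margin between $d(y)$ and $M(y,t)$, while the margin of $A$ over $y$ is at most $d(y)$. So in $M/A$ the candidate $y$ either is a Condorcet winner or wins by the claim. Hence $A$ is hopeless.
\end{proof}

In part (a), the candidate who defeats $x$ must have only small defeats. The next lemma covers the opposite case.

\begin{lemma}\label{lem:weak}
Let $M$ have at least three candidates, and let $\gamma=M(t,w)$. Suppose that $|M(a,b)|<\gamma$ for all $a,b\ne t$, and that $M(c,t)>\gamma$ for all $c\notin\{w,t\}$. Then $w$ loses.
\end{lemma}

\begin{proof}
We use induction on $|C|$. If $|C|=3$, the third candidate wins by Lemma~\ref{lem:cycle}(b). Let $|C|\ge4$ and suppose that $w$ wins. Fix distinct $y,u\notin\{w,t\}$ and numbers $H,L$ with
\[
\gamma<H<L<\min_{c\notin\{w,t\}}M(c,t).
\]
We eliminate $u$ in four steps. After each of them $w$ still wins and $d(y)<\gamma$.

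\emph{Step 1.} Add a candidate $s$ with $M(s,t)\in(H,L)$ and $M(c,s)\in(\gamma,H)$ for all old $c\ne t$. By Lemma~\ref{lem:tools}(c), the pair $\{s,c\}$ is hopeless for every old $c\notin\{w,t\}$. By Lemma~\ref{lem:cycle}(a), $t$ loses, because $M(y,t)>\gamma=v(t)$. So $w$ wins.

\emph{Step 2.} Since $\{s,u\}$ is hopeless, we may reset $M(s,u)$ to a value in $(H,L)$.

\emph{Step 3.} If we merge $\{t,u\}$, then $s$ beats the merged candidate by more than $H$. The largest victory of that candidate is $\gamma$, and $d(s)<H$. By Lemma~\ref{lem:cycle}(a), $\{t,u\}$ is hopeless. Reset $M(t,u)$ to a value above $\gamma$, and let $w$ absorb $u$. The margins of $w$ against $t$ and $s$ are unchanged. Its other margins remain below $\gamma$ in absolute value.

\emph{Step 4.} If we merge $\{s,t\}$, then $y$ beats the merged candidate by more than $\gamma$. The only victory of that candidate is over $w$, by $\gamma$. So $\{s,t\}$ is hopeless, again by Lemma~\ref{lem:cycle}(a). Reset $M(t,s)$ to a value above $\gamma$, and let $w$ absorb $s$. This changes no remaining margin of $w$.

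The resulting matrix on $C\setminus\{u\}$ satisfies the assumptions of the lemma, and $w$ wins in it. This contradicts the induction hypothesis.
\end{proof}

\subsection{Independence of Other Contests}

\begin{lemma}\label{lem:duel}
Let $x\ne y$, and let $M$ and $M'$ agree on all pairs that contain $x$ or $y$. If $x$ wins in $M$, then $y$ does not win in $M'$.
\end{lemma}

\begin{proof}
Let $R=C\setminus\{x,y\}$. We may assume that $|R|\ge2$, since otherwise $M=M'$. Let $H$ exceed all entries of $M$ and $M'$ in absolute value. We enlarge $M$ in three steps, keeping $x$ the winner.

\emph{Step 1.} For each $r\in R$ add a candidate $s_r$, with $M(c,s_r)\in(H,2H)$ for all $c\in C$ and with $|M(s_r,s_{r'})|<H$. To \emph{arm} $s_r$ is to reset $M(s_r,r)$ to a fixed value in $(4H,5H)$. We claim that $x$ wins whichever of the new candidates are present and whichever of those are armed. We use induction on the number of armed candidates. If there are none, the new candidates are at the bottom. Otherwise let $s_r$ be armed. Merging $\{r,s_r\}$ gives the matrix without $s_r$, in which $x$ wins by induction. So this pair is hopeless, and disarming $s_r$ does not change the winner. The claim follows. From now on every $s_r$ is present and armed.

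\emph{Step 2.} Add a candidate $t$ at the bottom, with $M(c,t)\in(5H,6H)$ for every other candidate $c$.

\emph{Step 3.} For one $r\in R$ after another, reset $M(t,r)$ to a value in $(2H,3H)$. Each change leaves the winner intact because $\{r,t\}$ is hopeless. Indeed, $s_r$ beats the merged candidate by more than $4H$, the victories of that candidate are below $3H$, and $d(s_r)<2H$. So Lemma~\ref{lem:cycle}(a) applies.

Now merge $R$. As $|R|\ge2$, the margin of the merged candidate over each $s_r$ lies in $(H,2H)$. Hence all margins that do not involve $t$ are below $2H$ in absolute value. The candidate $t$ beats the merged candidate by a margin in $(2H,3H)$, and loses to everybody else by more than $5H$. By Lemma~\ref{lem:weak}, $R$ is hopeless in the enlarged matrix.

Suppose that $y$ wins in $M'$. Enlarge $M'$ in the same way, with the same new entries, chosen to keep both matrices generic. By the same argument, $y$ still wins. But the two enlarged matrices differ only inside the hopeless set $R$, which contradicts Lemma~\ref{lem:tools}(b).
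\end{proof}

\subsection{The Uniqueness of Maximin}

\begin{proof}[Proof of Theorem~\ref{thm:maximin}]
We first prove two claims about an arbitrary generic matrix $M$. In each argument, $H$ exceeds all entries of the initial matrix in absolute value.

\medskip\noindent\emph{Claim 1. If $y,t,x$ are distinct, $M(y,t)>d(y)$, and $M(t,x)>d(y)$, then $x$ loses.}

Suppose that $x$ wins. By Lemma~\ref{lem:tools}(a) we may assume that $M(t,x)$ lies in the interval $(d(y),M(y,t))$. Reset all $M(t,c)$ with $c\notin\{x,y,t\}$ to values in this interval. Then $y$ wins by Lemma~\ref{lem:cycle}(b), which contradicts Lemma~\ref{lem:duel}.

\medskip\noindent\emph{Claim 2. If $M(z,x)>d(z)$, then $x$ loses.}

Suppose that $x$ wins. Increase $M(x,u)$ above $2H$ for every $u\notin\{x,z\}$, so that $x$ still wins. Add a candidate $t$ with $M(t,x)\in(d(z),M(z,x))$ and $M(c,t)\in(H,2H)$ for all old $c\ne x$. By Lemma~\ref{lem:tools}(c), both $z$ and $t$ lose. Every $u\notin\{x,z,t\}$ loses by Lemma~\ref{lem:cycle}(a), since $v(u)<2H$ and $d(x)<H$. So $x$ wins. This contradicts Claim~1 applied to $z,t,x$.

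\medskip
Now let $y$ be the Maximin winner, and suppose that $x\ne y$ wins. Choose $z$ with $M(z,x)=d(x)>d(y)$. Claim~2 gives $z\ne y$, and Claim~1 gives $M(y,z)\le d(y)$.

Let $U=C\setminus\{x,y,z\}$. Increase $M(x,u)$ above $H$ for all $u\in U$. Then add a candidate $s$ at the bottom, losing to everybody by more than $H$. The candidate $x$ still wins. Finally, change margins that involve neither $x$ nor $y$, so that
\[
M(z,u)>0\quad\text{for all }u\in U,\qquad d(y)<M(s,z)<M(z,x).
\]
In the resulting matrix:
\begin{itemize}
\item $y$ loses by Lemma~\ref{lem:duel};
\item $s$ and all members of $U$ lose by Claim~2, because $x$ beats them by more than $H>d(x)$;
\item $x$ loses by Claim~2, because $d(z)=M(s,z)<M(z,x)$;
\item $z$ loses by Claim~1 applied to $y,s,z$.
\end{itemize}
Nobody wins, a contradiction.
\end{proof}

A \emph{Condorcet loser} is a candidate who loses every head-to-head contest.

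\begin{corollary}\label{cor:loser}
No margin-based rule that never elects a Condorcet loser has a basic extension. In particular, Schulze, Ranked Pairs, and Kemeny have none, however their ties are broken.
\end{corollary}

\begin{proof}
Take a generic matrix in which three candidates form a cycle with large margins and each narrowly beats a fourth. Maximin elects the fourth candidate.
\end{proof}

\section{Summary and Discussion}\label{sec:summary}

The alliance-aware versions of Plurality and Maximin belong to an infinite family, with two members for every local score. Among margin-based rules, on the other hand, only Maximin can be extended. An association that wants the basic axioms must therefore either adopt Maximin or use more of the ballots than the margins, as Young's rule and Condorcet--Plurality do.

\subsection{Locality Is Not Necessary}

It is tempting to conjecture that every rule with a basic extension is local. This fails for arbitrary rules.

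\begin{proposition}
Some basic rule extends a standard rule that is not local.
\end{proposition}

\begin{proof}
With fewer than four voters, elect the favorite of voter~1. Otherwise let $A$ and $B$ be the alliances of the favorites of voters~1 and~2. Call $z$ a \emph{witness} if voter~3 ranks $z$ above all members of $A$, and voter~4 does not rank $z$ above all members of $B$. The alliance $B$ wins if $A=B$ or there is a witness, and otherwise $A$ wins. Voter~1 chooses the winner within the winning alliance.

Suppose that we add or raise a member of the winning alliance. If this alliance then contains both favorites, it wins. If not, the move creates no witness when $A$ was winning, and destroys none when $B$ was winning. Splitting a losing $A$ destroys no witness, and splitting a losing $B$ creates none. Splitting any other alliance has no effect. Removing one of two similar allies changes neither the alliances of the two favorites, nor the existence of a witness, nor the order within another alliance. So the rule is basic.

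Now let all candidates run alone, with the rankings
\[
a\succ_1 b\succ_1 c\succ_1 z,\quad b\succ_2 a\succ_2 c\succ_2 z,\quad c\succ_3 z\succ_3 a\succ_3 b,\quad c\succ_4 b\succ_4 z\succ_4 a.
\]
The only witness is $z$, so $b$ wins with $z$ present and $a$ wins without $z$. But every voter prefers $c$ to $z$. Removing $z$ therefore changes the family $\cS(e,C\setminus\{e\})$ of no remaining candidate $e$, and no local rule behaves in this way.
\end{proof}

\subsection{Open Problems}

The rule above treats voters unequally. We do not know whether locality is necessary for rules that are anonymous apart from ties. Theorem~\ref{thm:maximin} proves this for margin-based rules, and~\cite[Proposition~1]{PS} proves it for positional rules. We also do not know whether Split Cycle, which can be tied on generic margins, has a basic extension when its ties are broken by information other than the margins.

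\end{document}
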